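# Verification of Data-aware Processes over Unbounded Data: The Decidability Frontier for Branching Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Branching-time verification of data-aware processes is decidable when the amount of data is bounded. For unbounded data, one can instead restrict the order in which a process returns to old objects. We call such a restriction an *access policy*. Bounded tree-width explains why many policies give decidability for linear-time properties. To our knowledge, no corresponding criterion was known for branching time.

We give exact criteria for Golog Knowledge and Action Bases (GKABs), covering all hereditary, MSO-definable policies. (1) First-order CTL\* is decidable if and only if the policy is *separable*: every split of the past into an earlier and a later part extends to a cut of the future of bounded size. Otherwise even soundness is undecidable. (2) The first-order μ-calculus is decidable if and only if this cut can be chosen *online*. (3) Bounded tree-width, separability and online separability are strictly increasing requirements. None of them bounds the size of states or the number of objects in a run.

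## 1 Introduction

A business process accumulates data. It creates orders, sets them aside and returns to them later, and its decisions depend on queries over everything stored so far. Santoso [1] models such processes as GKABs, in which a Golog program updates a description logic knowledge base and may repair inconsistencies. He proves that first-order μ-calculus verification is decidable for *run-bounded* GKABs, whose runs contain boundedly many objects. The other main decidability results for this logic bound the size of each state [2, 3].

### 1.1 Research Challenges

Both assumptions exclude a process with an unbounded backlog. Abdulla et al. [4] allow unbounded states by letting actions modify only the most recent objects, and obtain decidability for linear-time properties. This follows a general principle: linear-time verification is decidable when the graph linking writes to later reads has bounded tree-width [5].

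However, the basic correctness property of a business process is *soundness*: whatever has happened, completion is still possible. This is a branching-time property, and bounded tree-width is not enough for it.

**Example 1.1.** A company collects orders in batches of arbitrary size. It might

- always resume the latest unfinished batch (a *stack*);
- collect batch a+1 before processing batch a (a *pipeline*); or
- collect two batches and process them in an interleaved way (a *merge*).

All three policies have bounded tree-width.

We ask which policies admit decidable branching-time verification.

### 1.2 Contributions

We answer this question for first-order CTL\* and for the first-order μ-calculus μL_A of [1] (Theorem 7.1). The decidability results allow arbitrary first-order guards, bulk updates, service calls and the repair semantics of [1]. The matching undecidability results hold already for standard GKABs. The policies of Example 1.1 fall into three different classes.

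| Policy | Linear time | Soundness and CTL\* | μL_A |
|---|---|---|---|
| Stack | decidable | decidable | decidable |
| Pipeline | decidable | decidable | undecidable |
| Merge | decidable | undecidable | undecidable |

### 1.3 Organization

Section 2 collects preliminaries and Section 3 introduces policies. Sections 4 and 5 prove decidability, and Section 6 proves undecidability. Section 7 combines the results, and Section 8 discusses related work.

## 2 Preliminaries

### 2.1 Golog-KABs

Let Δ be a countably infinite set of constants and Δ₀ a finite subset. A GKAB consists of a DL-Lite_A TBox, an initial ABox over Δ₀, a set of actions, and a Golog program built from guarded action invocations by choice, sequence, conditionals and loops.

An action adds and deletes assertions selected by *queries*. These are domain-independent first-order combinations of certain answers to unions of conjunctive queries. Added assertions may contain service calls. A call returns an arbitrary constant, and returns the same constant when repeated. Standard GKABs (S-GKABs) reject inconsistent updates, while B-, C- and E-GKABs repair them [1].

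Our decidability proofs use only the following abstraction.

**Definition 2.1 (First-Order Process).** A *first-order process* has finite sets of facts over a finite relational signature as its states, and an initial state over Δ₀. Its transitions s → s′ are defined by a first-order sentence about the pair (s,s′). The sentence may mention Δ₀, and its quantifiers range over Δ₀ and the constants of s and s′.

Each of the GKABs above is a first-order process. A state consists of the ABox, the recorded service results, and a nullary fact naming one of finitely many remaining programs. Queries and consistency are first-order rewritable. A consistent subset of an ABox is maximal if no single assertion can be added, which is a first-order condition. The intersection of all repairs is also first-order definable, because minimal conflicts have at most two assertions.

### 2.2 Verification Logics

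The logic μL_A is given by

Φ ::= Q | ¬Φ | Φ ∨ Φ | ∃x.Φ | ◇Φ | Z | μZ.Φ,

where Q is a query and Z is a fixpoint variable of arity 0 that occurs positively. Quantifiers range over the constants of the current ABox, and variables keep their values across states.

The logic CTL\*_A is CTL\* over maximal paths, with queries as atoms and with the same quantifiers allowed in state and path formulas. A *soundness property* has the form AG(Q₁ → EF Q₂), for closed queries Q₁ and Q₂. Both logics express it.

### 2.3 Words with Arcs

**Definition 2.2 (Diagram, Word, Bundle).** A *diagram* has positions 1,…,n, or all positive integers, and a set of *arcs* (i,j) with i<j, no two of which share an end. It is also a graph with two kinds of edges: the arcs and the *time edges* (i,i+1). A *word* is a diagram whose positions carry letters from a finite alphabet.

A *bundle* is a set of arcs whose left ends all precede their right ends, and which are pairwise crossing (a *forward* bundle) or pairwise nested (a *backward* bundle).

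Diagrams have degree at most 3. Paths and cuts ignore edge directions, and ∂U is the set of edges with exactly one end in U. We write U<V if every position of U precedes every position of V.

**Definition 2.3 (Piece, Index).** A *piece* is a labelled graph with these two kinds of edges and a numbered list of half-edges, called *ports*. The graph P⊕Y joins equally numbered ports of P and Y, when they are compatible.

For a set L of finite words, two pieces P and P′ are equivalent if P⊕Y∈L ⇔ P′⊕Y∈L for all Y. The *k-index* of L is the number of equivalence classes of pieces with at most k ports.

We use three published results on monadic second-order logic (MSO).

**Fact A (Composition [10]).** For finite or infinite pieces, the MSO type of quantifier rank r of P⊕Y is determined by the rank-r types of P and Y. The number of types is computably bounded in r, the alphabet and the number of ports.

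**Fact B (Satisfiability [11, 12]).** Fix w. Satisfiability is decidable for MSO sentences whose models are all finite or countable graphs in which every finite subgraph has tree-width at most w.

**Fact C (Definability [13]).** For every w there is k with the following property. From an alphabet and a number N, one can compute a finite list of MSO sentences that contains a definition of every set of finite words having tree-width at most w and k-index at most N.

Fact C is the form in which we need the theorem of Bojańczyk and Pilipczuk. They define a tree decomposition of width f(w) in MSO, and evaluate on it the finite quotient algebra of the given set. A bag meets at most k=3(f(w)+1) edges, so the size of this algebra is computably bounded in N. Their sentence depends only on the tables of the algebra, and we list one sentence for each table within the bound. Their modular counting can be eliminated because words are linearly ordered.

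## 3 Access Policies

### 3.1 Formalism and Execution Semantics

**Definition 3.1 (Policy).** A diagram D′ *embeds* in D if an order-preserving injection of its arc ends into D maps arcs to arcs. A *policy* is a nonempty set C of finite diagrams that contains every finite diagram embedding in one of its members. It is *definable* if it is MSO-definable.

Thus a policy never forces a process to return to an object, and it ignores idle positions. Any finite set of nonempty forbidden arc patterns gives a definable policy.

**Definition 3.2 (Log).** Fix a *horizon* b≥0. A *log* of a finite run starts with the constants of Δ₀, the initial facts and a separator #. For each step, it then lists the added and deleted facts in any order, followed by #.

A fact is written as a signed predicate followed by its arguments. An argument outside Δ₀ occupies two positions, its *entry* and its *exit*. A *link* joins each exit to the next entry of the same constant. The links of length greater than b are the arcs of the log.

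The *abstract log* is the word obtained by erasing the names of constants outside Δ₀, and labelling each entry with the length of its link if that length is at most b.

The horizon models a working memory, in which objects used a moment ago are available for free. Only updates create arcs. Queries may inspect the whole state.

**Definition 3.3 (Verification under a Policy).** The tree Υ(G,b,C) consists of the logs of G whose diagrams lie in C. The children of a log extend it by one step, and each log is labelled by its last state. *Verification under C* asks, given G, b and a closed formula Φ, whether Υ(G,b,C) satisfies Φ.

We say that G *obeys* C if, for some horizon, all its logs have diagrams in C. For that horizon the tree is an unfolding of the transition system of G, with some branches duplicated. Verification under C is then ordinary verification.

**Lemma 3.4.** For a first-order process G and a horizon b, the abstract logs are effectively MSO-definable. So is every query about the state at a separator, with constants represented by positions. Every abstract log that extends the abstraction of a log λ is the abstraction of an extension of λ.

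*Proof.* Equality of constants is generated by links, entry–exit pairs and equal letters from Δ₀, so it is MSO-definable. A fact holds at a separator if its last earlier mention is an addition. Hence queries and the transition sentence translate into MSO.

An MSO sentence can check the format, check that each entry and exit lies in at most one link, and check that each step lists exactly the changes of a transition. Any word passing these tests becomes a log when its equality classes receive distinct names. Since Δ is infinite, a naming of a prefix can always be extended. ∎

### 3.2 Separable Policies

**Definition 3.5 (Separability).** Let D be a diagram with n positions and let 0≤s≤t≤n. An *(s,t)-colouring* colours [1,s] red, (s,t] blue, and each later position red or blue. A *future edge* is an edge with an end after t. The *cost* of the colouring is the number of future edges whose ends differ in colour.

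A policy C is *separable* if there is c such that every D∈C has, for all s≤t, an (s,t)-colouring of cost at most c.

It is *online separable* if, in addition, these colourings can be chosen so that the colour of each position j>t depends only on s, t and the restriction of D to [1,j].

**Lemma 3.6.** Let C be separable with constant c, and let all finite prefixes of a diagram D lie in C. Every colouring of a prefix [1,t] with at most k bichromatic edges extends to D at cost at most kc. If C is online separable with constant c, the extension can be chosen online.

*Proof.* The colour changes after positions s₁,…,s_m, where m≤k. Take the sum modulo 2 of the (sᵢ,t)-colourings, and exchange the colours if necessary. An edge that is bichromatic in the sum is bichromatic in some summand. For infinite D, apply König's lemma. ∎

## 4 Verification under Separable Policies

In this section and the next, C is definable and separable with constant c.

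### 4.1 Bounding the Tree-Width

**Lemma 4.1.** The diagrams in C have tree-width O(c).

*Proof.* Put m=4c+6. By the balanced separator criterion for tree-width [14], it suffices to prove the following. For every D∈C and every set T of at least four positions, some U with |∂U|≤m contains between one third and two thirds of T.

Suppose not. Call U *small* if |∂U|≤m and U contains less than a third of T. Whenever |∂U|≤m, either U or its complement is small.

Take t maximal such that [1,t] lies in a small set. Among those small sets choose Z with p=|∂Z| minimal. The set Z∪{t+1} is not small and contains less than two thirds of T. Its boundary therefore exceeds m, so p≥m−2=4c+4.

Every set between [1,t] and Z has boundary at least p. By Menger's theorem there are p edge-disjoint paths from [1,t] to the complement of Z, each meeting [1,t] only in its first vertex. Each contains exactly one edge of ∂Z. At most two start at any one position. Hence, for some s, at least 2c+1 of them start in each of [1,s] and (s,t].

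Take an (s,t)-colouring of cost at most c, with red set R and blue set B. At least c+1 of the paths are entirely red. An edge of ∂(Z∪R) is either a bichromatic future edge or an edge of ∂Z lying on no entirely red path. Thus

|∂(Z∪R)| ≤ c + p − (c+1) < p.

By minimality, Z∪R is not small, so its complement B∖Z is small. Symmetrically, R∖Z is small. Now three small sets cover T, a contradiction. ∎

A *marked word* assigns a position to each of finitely many variables. We regard it as a word over a larger alphabet. Call a set of finite marked words with diagrams in C *regular* if it is MSO-definable. By Lemma 4.1 and Fact B, inclusion between regular sets is decidable. Fact C also applies.

### 4.2 Verification of CTL\*_A

**Lemma 4.2.** Let θ be an MSO sentence about words in which a finite prefix is labelled *old*. Let Ext(θ) consist of the finite marked words that form the old prefix of some finite or infinite model of θ whose finite prefixes all have diagrams in C. Then Ext(θ) is effectively regular.

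*Proof.* Add the conditions on the model to θ, and let r be the quantifier rank of the resulting sentence. Membership of a given word in Ext(θ) is decidable by Fact B.

We next bound the k-index. A *completion* of a piece P labels its vertices old and adds at most countably many new vertices, edges having a new end, and at most kc further ports. Suppose that P and P′ have the same number of ports, at most k, and the same set of rank-r types of completions. Suppose also that P⊕Y∈Ext(θ).

By Lemma 3.6, a witnessing model has the form P⁺⊕Y⁺ for completions of P and Y. Replace P⁺ by a completion of P′ of the same type. By Fact A, the result satisfies θ. Its old part is P′⊕Y, because the type records which ports are attached to new vertices. Hence P′⊕Y∈Ext(θ), and the k-index is computably bounded.

Fact C now gives a finite list of regular sets that includes Ext(θ). While two sets on the list differ, find a word on which they differ, test its membership, and discard the wrong set. ∎

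**Theorem 4.3.** CTL\*_A verification of first-order processes under a definable separable policy is decidable.

*Proof.* By induction on a state formula, we compute the regular set of marked abstract logs satisfying it. Queries, Boolean connectives and quantifiers are handled by Lemma 3.4.

A path from a log is a finite or infinite extension of that log, and its states correspond to separators. A path formula translates into MSO by relativizing its state subformulas to prefixes. A finite path is maximal if its last log has no proper extension that is a log with diagram in C. This condition is regular by Lemma 4.2. A second application of that lemma handles the path quantifier. ∎

## 5 Verification under Online Separable Policies

Now assume that C is online separable with constant c. Iterating Lemma 4.2 need not reach a fixpoint in finitely many steps. We therefore bound the index of the fixpoint directly.

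### 5.1 A Fixpoint Logic on Words

**Definition 5.1 (Word Formula).** Word formulas are given by

φ ::= θ | φ∧φ | φ∨φ | ∃x.φ | ∀x.φ | ⟨a⟩φ | ⟨a,x⟩φ | Z | μZ.φ | νZ.φ,

where θ is an MSO formula and variables range over positions. Bound variables are distinct.

The operator ⟨a⟩ appends a position with letter a. The operator ⟨a,x⟩ also adds an arc from x to the new position. An append is *legal* if it produces a word with diagram in C, and the formula is false if the append is illegal. A variable Z denotes a set of words marked with the variables in scope at its binder.

Appends are deterministic and legality is MSO-definable, so word formulas are closed under negation.

Their meaning is given by the usual parity game between Eve and Adam. The values of variables are *pebbles*, and they form a stack. A quantifier pushes a pebble. Returning from Z to its binder pops the pebbles introduced inside that binder.

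### 5.2 Bounding the Index

**Lemma 5.2.** From a word formula φ without free fixpoint variables and a number k, one can compute a bound on the k-index of the set that φ defines.

*Proof.* Let ℓ bound the height of the pebble stack. A *side* is a piece with a stack of at most ℓ pebbles, each either placed on a vertex or *absent*. A *configuration* (ψ,P,Y) consists of a subformula and two sides that glue to a marked word with diagram in C. Each pebble is present in exactly one side. The side containing the last position is *active*, and the other is *passive*.

Let Γⱼ be the evaluation game on configurations, with one addition: after each legal append, Adam assigns the new position to a side. This move is *paid* if it creates an edge between the sides. Adam may make at most j paid moves, and he loses if he cannot move. An unpaid move leaves the passive side unchanged and passive.

*Claim.* There is an equivalence ≈(j,k) on sides with at most k ports, with a computably bounded number of classes, such that the winner of Γⱼ from (ψ,P,Y) depends only on ψ and the classes of P and Y.

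We argue by induction on j and refine in three steps.

*Step 1.* A paid move changes each side by one of finitely many deterministic partial operations. The operation is specified by the letter, the pebble used, and whether the side receives the new position. It adds at most two ports. Put S≈₁S′ if both of the following hold:

- S and S′ have the same stack height, the same absent pebbles and the same MSO type. The rank is chosen large enough to determine all atoms of φ, the legality of appends, being a configuration, and which side is active.
- If j>0, each operation is either undefined on both sides or maps them to sides related by ≈(j−1,k+2).

*Step 2.* Define e(S) by downward induction on stack height. It consists of the ≈₁-class of S and, if the height is below ℓ, the set of values e(S′) for all S′ obtained by pushing a present or absent pebble.

Put S≈₂S′ if e agrees on S and S′, and also after every number of pops. Then pops preserve ≈₂, and every push on one side can be matched on the other. The number n of classes is computably bounded.

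Suppose P is active and Y≈₂Y′. The games from (ψ,P,Y) and (ψ,P,Y′) match move for move until a paid move occurs. They pass through identical subformulas and active sides, with ≈₂-equivalent passive sides. Atoms and legality agree by Fact A. After corresponding paid moves, the winners agree by induction. Thus the two games have the same winner.

*Step 3.* Each active side now determines a partial function that maps a subformula and a ≈₂-class of passive sides to the winner. Let ≈(j,k) refine ≈₂ by equality of this function. It has at most n·3^(n|φ|) classes, which proves the claim.

Finally, consider a word split as P⊕Y with at most k ports. If Eve wins its evaluation game, she wins Γ_{kc} by ignoring the sides. Conversely, suppose she wins Γ_{kc}. Let her simulate Adam's assignments by the online colouring of Lemma 3.6. This never exceeds the budget, so her strategy wins the evaluation game.

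Hence the truth of φ on P⊕Y depends on P only through its ≈(kc,k)-class. ∎

### 5.3 Verification of μL_A

**Lemma 5.3.** Every word formula without free fixpoint variables defines an effectively regular set.

*Proof.* We use induction on the number of operators outside MSO atoms. Connectives, quantifiers and appends translate directly into MSO.

For μZ.φ, Lemma 5.2 and Fact C give a finite list of regular sets that includes the least fixpoint. For each set S on the list, substitute its definition for Z and compute φ(S) by induction. Keep the sets with φ(S)⊆S. Each of them contains the least fixpoint, and one equals it, so their intersection is the least fixpoint. Greatest fixpoints are dual. ∎

**Theorem 5.4.** μL_A verification of first-order processes under a definable online separable policy is decidable.

*Proof.* Translate queries and active-domain quantifiers by Lemma 3.4. Write ⟨+⟩φ for ⋁ₐ(⟨a⟩φ ∨ ∃x.⟨a,x⟩φ). Let Log define the abstract logs, and let End say that the last letter is #. If Φ translates to φ, translate ◇Φ to

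⟨+⟩ μY.((Log ∧ φ) ∨ (¬End ∧ ⟨+⟩Y)).

This appends exactly one step. Since C is closed under prefixes, the intermediate appends are legal whenever the completed log is allowed. Apply Lemma 5.3 and test the initial log. ∎

## 6 Undecidability under the Remaining Policies

In this section C is any policy, definable or not. We reduce from the halting problem for a deterministic two-counter machine M started with empty counters.

### 6.1 Lists and Tables

Our S-GKABs run a loop over a choice of actions. They keep a finite control, including the name of the last action, in assertions over Δ₀.

A *cell* is created by adding succ(d,new(d)), where d is the previous cell and new is a service. The TBox contains (funct succ⁻) and ∃succ⁻ ⊑ ¬K. The concept K holds of all of Δ₀, which includes the initial cell. Thus only fresh service results give consistent updates.

A *register* holds a cell, and every step moves its content between two reserved concepts. One register holds the latest cell. Each step changes boundedly many facts, so we can choose b such that links within a step or between consecutive steps are not arcs. Arcs then arise only when an action *recalls* an old cell that is in no register.

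The operation *write* creates a header, a nonempty *list* of cells of arbitrary length, and a closing cell, one cell per step. Each list cell is linked to the header. The header stays in a register until the next header is created and linked to it. Unless it is recalled, a list cell is last touched in the step after its creation.

Both reductions begin by writing a *table*, which is an arbitrary sequence of configurations of M. Each configuration consists of two lists whose headers carry a machine state and a counter name. A list with i+1 cells represents the value i. The query Done holds exactly at the end of this phase. The phase creates no arcs, so every policy allows every table.

A query Good checks the initial configuration, the final halting state, and the state changes prescribed by the instructions and zero tests. It also checks that an incremented counter is nonzero. For consecutive lists L and L′ of one counter, the instruction prescribes a difference d∈{−1,0,1}. The table is *correct* if Good holds and always |L′|−|L|=d. A correct table exists exactly when M halts.

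### 6.2 Policies That Are Not Separable

**Theorem 6.1.** If C is not separable, soundness of S-GKABs under C is undecidable.

*Proof.* After the table, the GKAB repeats two steps:

1. It creates an auxiliary cell, optionally joined to the previous auxiliary cell by a *flow* edge.
2. It optionally recalls an older cell and joins it to the new cell by a flow edge.

Each flow edge may have either direction.

Let Error say that Good fails, or that there are consecutive lists L and L′ of one counter satisfying these conditions:

- Each auxiliary cell has equal flow in-degree and out-degree, both at most 1.
- Every other cell on a flow edge lies on exactly one. It is a source in L or a sink in L′.
- The numbers r and r′ of unused cells in L and L′ satisfy min(r,r′)=0 and r′−r≠d.

This is first-order, as the last condition only counts up to 2. Sources and sinks are equal in number, so r′−r=|L′|−|L|. Hence Error is unreachable from a correct table.

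Now take a table that satisfies Good but has |L′|−|L|≠d, and put n=min(|L|,|L′|). Since C is not separable, Menger's theorem gives D∈C, positions s<t, and n+1 edge-disjoint paths of future edges from [1,s] to (s,t]. We may take their inner vertices to lie after t. Keep n paths that avoid the time edge (t,t+1). They are vertex-disjoint, because degrees are at most 3 and arcs share no ends.

Create one auxiliary cell for each position of D after t, and reproduce these paths as flow edges. Use n cells of L, in order, for their starting points, and n cells of L′ for their end points. An arc leaving auxiliary cell j starts at the creation of cell j+1, before the recall for that cell. The arc ends of the log therefore occur in the same order as in D. So the log is allowed and Error is reached.

Thus AG(Done → EF Error) holds exactly when M does not halt. ∎

### 6.3 Chains and Rulers

For a bundle Bₐ, write Wₐ for its left ends and Rₐ for its right ends.

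**Definition 6.2 (Chain, Ruler).** Let n≥2. An *n-chain* consists of bundles B₁,…,Bₙ of n arcs each, with W₁<W₂, R₁<…<Rₙ and Rₐ<Wₐ₊₂. Moreover, each a<n is either

- *early*, meaning Wₐ₊₁<Rₐ, or
- *late*, meaning that Wₐ₊₁ lies between the last two elements of Rₐ.

An *n-ruler* consists of bundles B₀,…,Bₙ of n arcs each. Writing R₀={r₁<…<rₙ}, we require

W₀ < W₁ < r₁ < R₁ < W₂ < r₂ < R₂ < … < Wₙ < rₙ < Rₙ.

**Lemma 6.3.** A policy that is separable but not online separable contains, for every n≥2, an n-chain or an n-ruler.

*Proof.* Let c be the separability constant. We define an online colouring by *epochs* of alternating colour, starting with E₋₁=[1,s] and E₀=(s,t].

A position after t is *foreign* if it is the right end of an arc from the other colour. Cutting after s, after t and after each foreign position divides the diagram into *segments*. An epoch Eᵢ with i≥1 ends as soon as the arcs arriving at its foreign positions include a bundle Aᵢ of 2n arcs whose left ends lie in one segment. The last arc of Aᵢ ends at the last position of Eᵢ. The segment lies in an epoch E_{p(i)}, where i−p(i) is positive and odd.

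By the Erdős–Szekeres theorem, an epoch preceded by σ segments has at most σ(2n−1)²+1 foreign positions. So the cost is bounded in terms of n and the number of epochs. Since C is not online separable, the number of completed epochs is unbounded. The forest with parent map p therefore has arbitrarily long branches or nodes with arbitrarily many children.

*Case 1: a long branch.* Take 1≤i₁<…<iₙ with p(iₐ₊₁)=iₐ, and let Bₐ be the bundle of epoch iₐ. Then W₁<W₂, the sets Rₐ are in order, and Rₐ<Wₐ₊₂.

The set Wₐ₊₁ lies in one segment of epoch iₐ. So no element of Rₐ lies between its elements, and the last element of Rₐ follows it. If at least n elements of Rₐ follow Wₐ₊₁, keep n of those arcs, making a early. Otherwise keep the n−1 arcs ending just before Wₐ₊₁ and the first arc ending after it, making a late. Keep any n arcs of Bₙ. This gives an n-chain.

*Case 2: an epoch Eₑ with many children.* The children all have the same parity. Discard the last one, so that Eᵢ₊₁ is complete for every remaining child i.

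Fix a child j and let t′ be the end of Eⱼ₊₁. Call a child i>j *stale* if p(i+1)≤j+1. For a stale i, consider the following path. It starts in Eₑ, follows the last arc of Aᵢ, follows time edges to the end of Eᵢ₊₁, and returns along the last arc of Aᵢ₊₁.

These paths are edge-disjoint and consist of future edges with respect to t′. Each ends in [1,t′], and by parity it ends outside Eₑ. Separability at the two boundaries of Eₑ shows that at most 2c children are stale.

We can thus choose an arbitrarily long sequence of children j₀<j₁<… with p(jₐ+1)>jₐ₋₁+1. For a≥1, the left ends of the bundle of epoch jₐ+1 lie after epoch jₐ₋₁+1 and before the last position of epoch jₐ. That position receives an arc from Eₑ.

By Erdős–Szekeres, some n of these arcs form a bundle B₀. Together with n arcs from each corresponding bundle, they form an n-ruler. ∎

### 6.4 Policies That Are Not Online Separable

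Chains and rulers need not allow two lists to be read side by side. We compare two lists instead by comparing both with a newly written, shorter list.

**Lemma 6.4.** If C contains an n-chain or an n-ruler for every n≥2, then μL_A verification of S-GKABs under C is undecidable.

*Proof.* A *pointer* p is a list cell together with a direction, forward or backward. Let p⁻ be the next pointer in that list and direction, if it exists. Let val(p) be the number of times p can be advanced. The *value* of a list is its length minus 1, and its two *tops* are its pointers of that value. Quantifying over a pointer means quantifying over a cell and the two directions.

After writing the table, the GKAB may repeatedly write a list or load an arbitrary pointer into a register h. We use the following abbreviations:

- ⟨write⟩Φ says that some complete write leads to Φ. This is a least fixpoint.
- ⟨h:=p⟩Φ says that p exists and loading it leads to Φ. It binds a variable to p, takes a load step, and compares h with that variable.
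- Top(y) says that y is a top of the newest list.
- Zero says that h and the newest list both have value 0.

Define

Late(y) = ⟨write⟩( ⟨h:=h⁻⟩X ∧ ⟨h:=y⁻⟩X ),

Early(y) = ⟨h:=h⁻⟩⟨write⟩( X ∧ ⟨h:=y⁻⟩X ),

Step(y) = Late(y) ∨ Early(y),

Eq = μX. [ Zero ∨ ∃y.( (Top(y) ∨ ⟨h:=y⟩X) ∧ Step(y) ) ∨ ∃y∃z.( y=h ∧ Top(z) ∧ ⟨h:=z⟩Step(y) ) ].

For a direction ε, let Pair_ε(x,x′) select the ε-tops of consecutive table lists of one counter. If d=−1, advance the first by one place. If d=1, advance the second. A table satisfying Good is correct exactly when all selected pairs have equal values. We show that M halts exactly when the following formula holds:

EF( Done ∧ Good ∧ ⋁_ε ∀x∀x′.( Pair_ε(x,x′) → ⟨write⟩( ⟨h:=x⟩Eq ∧ ⟨h:=x′⟩Eq ) ) ).

*If the formula holds, then M halts.* Consider the states between operations in which h is defined. Interpret X as the set of those where val(h) equals the value of the newest list. Then Step(y) implies val(h)=val(y), and so each disjunct in Eq implies X. Thus X is a pre-fixpoint, and Eq implies equality of the two values. The table chosen by EF is therefore correct.

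*If M halts, then the formula holds.* Let v be the largest counter value in the computation, and take an n-chain or n-ruler with n=2v+3. Eve writes the correct table. After Adam selects a pair, she writes a list of its common value.

Call each unfolding of Eq a *round*. Eve maintains that h and the newest list have the same value k at the start of a round. If k=0 she chooses Zero. Otherwise she gives y value k and writes a list of value k−1. It remains to specify her choices so that the play terminates and stays in C.

*With a chain.* Eve takes ε to be the direction of B₁. In *phase a*, the register h moves through a list Lₐ in the direction of Bₐ, where L₁ is the selected table list. She uses the second disjunct of Eq.

- If a is late, she takes y to be the top of the newest list in the direction of Bₐ₊₁. She chooses Top(y) and Late(y).
- If a is early, she makes the same choice of y in the first round of the phase, and chooses Top(y). In later rounds she takes the pointer of value k in that same list and direction, and chooses ⟨h:=y⟩X. She always chooses Early(y).

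Loading y or y⁻ starts phase a+1.

At the start of phase a, the newest list was written after all recalls from Lₐ₋₁ and before the first recall from Lₐ. If a is early, this list becomes Lₐ₊₁. If a is late, then at the start of every round exactly one recall from Lₐ has followed the newest list. In that case Lₐ₊₁ is written immediately before the last recall from Lₐ.

The recalls from Lₐ are monotone and number at most v+1. Mapping them to the last arcs of Bₐ embeds the log in the chain.

*With a ruler.* Eve takes ε to be the direction of B₀. Phase a starts with the a-th load from the selected table list. In its first round she uses the third disjunct, taking z to be the top of the newest list Lₐ in the direction of Bₐ. In later rounds she uses the second disjunct. She takes y to be the ε-pointer of value k in the table list and chooses ⟨h:=y⟩X. She always chooses Early(y).

Successive loads from the table list have strictly decreasing values. Each Lₐ is written after all recalls from Lₐ₋₁ and before the a-th such load. It is recalled monotonically after that load and before the next one. The log therefore embeds in the ruler.

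In both cases a round lowers k unless Adam follows ⟨h:=y⟩X. That move starts a new phase, whose first round does not offer it. So Eve reaches Zero within 2v+2 rounds, and n is large enough. Lists that are never recalled contribute no arcs. ∎

**Theorem 6.5.** If C is not online separable, μL_A verification of S-GKABs under C is undecidable.

*Proof.* If C is not separable, apply Theorem 6.1. Otherwise apply Lemmas 6.3 and 6.4. ∎

## 7 Putting It All Together

**Theorem 7.1.** Let C be a definable policy. The following hold for S-GKABs, and equally for arbitrary first-order processes.

1. CTL\*_A verification under C is decidable if and only if soundness under C is decidable, if and only if C is separable.
2. μL_A verification under C is decidable if and only if C is online separable.

*Proof.* Combine Theorems 4.3 and 6.1 for the first statement, and Theorems 5.4 and 6.5 for the second. ∎

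**Example 7.2 (Bounded Crossing).** Require that, for each arc (i,j), at most k arcs (i′,j′) satisfy i<i′<j<j′. The case k=0 is the stack policy.

Colour the future blue until the first arc from [1,s] arrives, and red from then on. Every bichromatic future arc crosses that arc, so the cost is at most k+2. The policy is online separable.

Every run-bounded GKAB obeys this policy for some k, because arcs passing over one position belong to distinct constants. Theorem 7.1 therefore includes the decidability results for run-bounded GKABs in [1].

**Example 7.3 (Bounded Phases).** Require a division of the positions into k intervals. The arcs ending in each interval must be pairwise non-crossing, or must form a bundle starting before that interval.

Give each new position the colour of the left end of its incoming arc, or of its predecessor if there is no such arc. Only time edges then contribute to the cost. Consider the part of one interval that lies after t, and suppose m monochromatic blocks precede it. Arcs from before this part arrive in monotone order and cause at most m colour changes. An arc inside it passes over no such arrival and causes none. The number of blocks at most doubles per interval, so the policy is online separable.

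**Example 7.4 (Pipeline).** Require a division into consecutive, possibly empty intervals W₁, W₂, R₁, W₃, R₂, …, with the arcs forming forward bundles from Wₐ to Rₐ. This is definable. Long runs of empty intervals can be shortened, so it suffices to guess interval numbers modulo a constant.

At most two bundles pass over any time t. In each of their reading intervals, colour red the future positions up to the last arrival from [1,s]. Colour the rest of the future blue. The cost is at most 5, so CTL\*_A is decidable. The policy contains n-chains for all n, so μL_A is undecidable by Lemma 6.4. In particular, it is not online separable.

**Example 7.5 (Merge).** Allow two forward bundles with W₁<W₂<R₁∪R₂, where R₁ and R₂ may interleave. Sweeping the two writing intervals and the reading interval together gives bounded tree-width. Linear-time verification is thus decidable by Lemma 3.4 and Fact B. Alternating reads give arbitrarily many disjoint future paths from W₁ to W₂, so soundness is undecidable.

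## 8 Conclusion

### 8.1 Summary

Under an access policy, decidability depends on how strongly the future can reconnect two parts of the past. Path quantifiers need a small cut for each complete future. Fixpoints need a cut that is chosen as the future unfolds.

### 8.2 Discussion and Related Works

The closest work on data-aware processes is that of Abdulla et al. [4]. The idea of reconstructing database states in MSO from a word with arcs comes from there. Their result concerns linear time and one stack-like restriction. The general tree-width method is due to Madhusudan and Parlato [5]; see also [15].

Without first-order data, branching time has been studied for individual storage disciplines. These include pushdown games [6], bounded-phase games [7] and ordered multi-pushdown games [8]. Summarizing a part of the storage by its winning behaviour, as in Lemma 5.2, goes back to these works. Recursive comparison of stored numbers appears in non-elementary lower bounds such as [9]. Lemma 4.1 is a tangle argument in the style of Robertson and Seymour [14], and Theorem 6.1 uses the classical reduction through invalid computations. The two separability notions, the resulting characterizations, and the chain and ruler obstructions are, to our knowledge, new.

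Our results do not subsume those for state-bounded systems with nondeterministic services [3], where forgotten values may return in any order. In that setting the μ-calculus is decidable and first-order LTL is not. The pipeline shows the opposite behaviour.

### 8.3 Future Works

Our algorithms establish decidability without useful complexity bounds. Lemma 6.4 uses quantification across states, and we have not determined the frontier for the μ-calculus without it. It also remains to determine whether separability and online separability can be decided from a finite list of forbidden patterns.
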